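\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Div}{div}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\cO{{\mathcal O}}
\def\w{\overline{w}}

\begin{document}

\title[Vafa's formula as a push-forward]{Mirrors of Calabi-Yau
hypersurfaces in weighted projective spaces: Vafa's formula as a push-forward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\w=(w_0,\ldots,w_d)$ be a weight vector with IP-property and
$w=\sum_i w_i$. Batyrev and Schaller proved that a non-degenerate affine toric
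hypersurface whose Newton polytope is the fan simplex of $\P(\w)$ has a
Calabi-Yau compactification whose stringy Euler number is given, up to the sign
$(-1)^{d-1}$, by Vafa's formula. We give a short direct proof. It rests on one
identity in the cohomology of the ordinary projective space $\P^d$: the
push-forward of a weighted total Chern class under a toric morphism of degree
$w$ is Vafa's double sum, with the hyperplane class in place of $-1$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The first test for a proposed mirror pair of $(d-1)$-dimensional Calabi-Yau
varieties is that their Euler numbers differ by the factor $(-1)^{d-1}$. If the
varieties are singular, orbifold or stringy Euler numbers have to be used.
Batyrev and Schaller \cite{BS20} proposed mirrors for all quasi-smooth
Calabi-Yau hypersurfaces in weighted projective spaces and showed that they pass
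this test. The purpose of this paper is to simplify the proof of their theorem.

\smallskip
We begin with the terminology. Throughout, $d\geq 2$, $I:=\{0,1,\ldots,d\}$, and
$\w=(w_0,\ldots,w_d)\in\Z_{>0}^{d+1}$ is a {\em well-formed} weight vector,
\emph{i.e.}, any $d$ of the weights have greatest common divisor $1$. We put
$w:=\sum_i w_i$ and $q_i:=w_i/w$, so that $\sum_i q_i=1$. The torus
\[ \T_{\w}:=\Big\{x\in(\C^*)^{d+1}\,\Big\vert\, \prod_i x_i^{w_i}=1\Big\} \]
has the lattices of characters and of one-parameter subgroups
\[ N:=\Z^{d+1}/\Z\w \quad\text{and}\quad
M:=\Big\{m\in\Z^{d+1}\,\Big\vert\,\sum_i w_im_i=0\Big\}. \]
Let $v_i\in N$ be the character $x_i$, so that $\langle v_i,m\rangle=m_i$, and
let $\Delta_{\w}^*:=\conv(v_0,\ldots,v_d)$.

\begin{dfn}
One says that $\w$ has the {\em IP-property} if $0$ is an interior point of the
lattice polytope
\[ \Delta':=\conv\{m\in M\,\vert\, m_i\geq -1\;\;\forall i\in I\}\subset M_\R. \]
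In this case, $\P^\vee(\w)\supset\T_{\w}$ denotes the projective toric variety
whose fan $\Sigma^\vee(\w)$ consists of the cones over the proper faces of
$\Delta'$. One calls $\w$ {\em transverse} if some weighted homogeneous
polynomial $W$ of degree $w$ has no critical point in $\C^{d+1}\setminus\{0\}$.
The hypersurface $X_w:=\{W=0\}\subset\P(\w)$ is then called {\em quasi-smooth}.
\end{dfn}

\begin{dfn}
A Laurent polynomial $f$ is {\em non-degenerate} if, for each face $\theta$ of
its Newton polytope (the polytope itself included), the part $f_\theta$ of $f$
supported on $\theta$ has no zero on the torus in common with $df_\theta$. By a
{\em Calabi-Yau variety} we mean a normal irreducible projective variety $X$
with canonical singularities, $K_X\sim 0$, and $H^i(X,\cO_X)=0$ for
$0<i<\dim X$.
\end{dfn}

Transverse weight vectors have the IP-property \cite[Lemma 2]{Ska96}, and the
orbifold Euler number of a quasi-smooth hypersurface $X_w$ is given by Vafa's
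formula \cite{Vaf89}, \cite[Theorem 1.1]{OR93}:
\begin{equation}\label{vafa}
\chi_{\rm orb}(X_w)=\frac1w\sum_{l,r=0}^{w-1}\,\prod_{i\in I(l,r)}
\Big(1-\frac1{q_i}\Big),\qquad I(l,r):=\{i\in I\,\vert\, lq_i,rq_i\in\Z\}.
\end{equation}
As in \cite{BS20}, these two facts about $X_w$ serve only to deduce the last
sentence of the following theorem from the rest.

\begin{theo}[{\cite[Theorem 1.6]{BS20}}]\label{main}
Suppose that $\w$ has the IP-property. Let $f\in\C[N]$ be any non-degenerate
Laurent polynomial with Newton polytope $\Delta_{\w}^*$, and let $X_{\w}^*$ be
the closure of $Z_{\w}:=\{f=0\}\subset\T_{\w}$ in $\P^\vee(\w)$. Then $X_{\w}^*$
is a Calabi-Yau variety with stringy Euler number
\[ \chi_{\rm str}(X_{\w}^*)=(-1)^{d-1}\frac1w\sum_{l,r=0}^{w-1}\,
\prod_{i\in I(l,r)}\Big(1-\frac1{q_i}\Big). \]
In particular, $\chi_{\rm str}(X_{\w}^*)=(-1)^{d-1}\chi_{\rm orb}(X_w)$ whenever
$\w$ is transverse.
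\end{theo}

The proof in \cite{BS20} takes the Calabi-Yau property from
\cite[Theorem 1]{ACG16} and \cite[Theorem 2.23]{Bat17}. It then applies a
general formula \cite[Theorem 4.11]{Bat17} for the stringy Euler number, which
is derived from the stringy $E$-function and the results of Danilov and
Khovanski\u\i\ \cite{DKh86}. Finally, it computes the volumes of all faces of
$\Delta_{\w}^*$ and of its rational dual simplex, and rewrites \eqref{vafa} in a
matching form. Batyrev \cite{Bat20} later refined the theorem to the whole
stringy $E$-function, again starting from \cite{Bat17} and \cite{DKh86}.

\smallskip
Our proof uses none of these results. We work on a smooth toric
compactification $V$ of $\T_{\w}$ to which $(x_0:\ldots:x_d)$ extends as a
morphism $\pi:V\to\P^d$. Let $a_\nu$ be the order of the pole of $f$ along the
boundary divisor $D_\nu\subset V$, and let $h$ be the hyperplane class of
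$\P^d$. The definition of the stringy Euler number gives
\[ \chi_{\rm str}(X_{\w}^*)=\int_{\P^d}\frac h{1+h}\cdot
\pi_*\prod_\nu\Big(1+\frac{D_\nu}{a_\nu}\Big), \]
and the main point is the identity
\begin{equation}\label{key}
\pi_*\prod_\nu\Big(1+\frac{D_\nu}{a_\nu}\Big)
=\frac1w\sum_{l,r=0}^{w-1}\,\prod_{i\in I(l,r)}\Big(1+\frac h{q_i}\Big).
\end{equation}
Each summand on the right integrates, up to the sign $(-1)^{d-1}$, to the
corresponding summand of \eqref{vafa}. The Calabi-Yau property is also proved on
$V$, by a short vanishing argument. Besides textbook toric geometry
\cite{CLS11} and the fact that $\chi_{\rm str}$ is well-defined, we need only
the classical statements collected in Theorem~\ref{classical}.

\begin{rem}
Several ideas are borrowed. The use of Chern classes for stringy Euler numbers
comes from \cite{Alu05,dFLNU07}. Proposition \ref{chern} is a variant of the
adjunction formula in \cite[Section 1]{BS17}, which was applied there to
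reflexive polytopes. Evaluating a sum over the cones of a subdivision by
additivity of volume is familiar from \cite[Section 4]{Bat99} and
\cite[Section 3]{BS17}. The discrepancies in Proposition \ref{cy} are those
found in \cite{ACG16,Bat17}, and our proof of normality imitates the proof of
the Koll\'ar-Shokurov connectedness theorem \cite[Section 5.4]{KM98}. The
covering $(x_0:\ldots:x_d)$ occurs in \cite[Remark 1.10]{BS20}, where it
describes the special hypersurface $\sum_i x_i=0$ but plays no role in the
proof. The count of pairs $(l,r)$ at the end of the proof of \eqref{key} and the
cancellation in Section \ref{proof} have counterparts in the proof of
\cite[Theorem~4.1]{BS20}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stringy Euler numbers via a toric desingularization}

\begin{dfn}\label{str}
Let $X$ be a Calabi-Yau variety and $\rho:Y\to X$ a birational morphism from a
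smooth projective variety such that
\[ K_Y=\rho^*K_X+\sum_{\nu\in R}(a_\nu-1)Y_\nu,\qquad a_\nu\geq 1, \]
where the $Y_\nu$ are smooth divisors meeting transversally. For $S\subseteq R$
put $Y_S:=\bigcap_{\nu\in S}Y_\nu$, with $Y_\emptyset:=Y$. The {\em stringy
Euler number} of $X$ is
\[ \chi_{\rm str}(X):=\sum_{S\subseteq R}\chi(Y_S)
\prod_{\nu\in S}\Big(\frac1{a_\nu}-1\Big). \]
\end{dfn}

\begin{rem}
One often requires the $Y_\nu$ to be the irreducible components of the
exceptional locus. This leads to the same number. Indeed, the sum does not
change if an empty $Y_\nu$ is omitted or a disconnected one is replaced by its
components. It is the stringy Euler number of the pair
$(Y,\sum_\nu(1-a_\nu)Y_\nu)$, so by \cite[Theorem 1.5]{Bat99} it may be computed
on a common log resolution of this pair and of $X$.
\end{rem}

We will apply three classical results:

\begin{theo}\label{classical}
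\leavevmode
\begin{itemize}
\item[{\rm (i)}] {\rm \cite{Kho77}} If the fan of a smooth projective toric
variety refines the normal fan of the Newton polytope of a non-degenerate
Laurent polynomial $f$, then the closure of $\{f=0\}$ is smooth and transversal
to all torus orbits.
\item[{\rm (ii)}] {\rm \cite{GR70}} If $p:V\to P$ is a birational morphism of
projective varieties and $V$ is smooth, then $R^ip_*\cO_V(K_V)=0$ for $i>0$.
\item[{\rm (iii)}] {\rm \cite[Section 9.2]{CLS11}} If $P$ is a normal projective
toric variety of dimension $d$, then $H^i(P,\cO_P)=0$ for $i>0$ and
$H^i(P,\cO_P(K_P))=0$ for $i<d$.
\end{itemize}
\end{theo}

From now on $\w$ and $f$ are as in Theorem \ref{main}, and we abbreviate
$P:=\P^\vee(\w)$ and $X:=X_{\w}^*$. Choose a smooth projective toric variety
$V\supset\T_{\w}$ whose fan $\Sigma$ refines both $\Sigma^\vee(\w)$ and the
normal fan of $\Delta_{\w}^*$. Let $R\subset M$ be the set of primitive
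generators of the rays of $\Sigma$, and let $D_\nu$ $(\nu\in R)$ be the
corresponding divisors. The closure $Y$ of $Z_{\w}$ in $V$ is smooth, and the
$Y_\nu:=Y\cap D_\nu$ are smooth divisors on $Y$ meeting transversally, by
Theorem \ref{classical}~(i). The birational toric morphism $p:V\to P$ restricts
to a morphism $\rho:Y\to X$ which is the identity on $Z_{\w}$.

\smallskip
Consider the piecewise linear function
\[ \varphi:M_\R\to\R,\qquad
\varphi(m):=-\min_{v\in\Delta_{\w}^*}\langle v,m\rangle=-\min_{i\in I}m_i. \]
Every non-zero $m\in M$ has a negative coordinate, so $\varphi(m)$ is a positive
integer. The pole of $f$ along $D_\nu$ has order $a_\nu:=\varphi(\nu)\geq1$.

\begin{prop}\label{cy}
The variety $X$ is Calabi-Yau, and
\[ K_Y=\rho^*K_X+\sum_{\nu\in R}(a_\nu-1)Y_\nu. \]
\end{prop}

\begin{proof}
The vertices of $\Delta'$ are non-zero lattice points with $\varphi\leq1$. Hence
they satisfy $\varphi=1$ and are the primitive generators of the rays of
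$\Sigma^\vee(\w)$. So the effective divisor $E:=\sum_\nu(a_\nu-1)D_\nu$ is
$p$-exceptional, and $p_*\cO_V(E)=\cO_P$. Taking minus the toric boundary as
canonical divisor, we have
\[ \Div_P(f)=X+K_P,\qquad \Div_V(f)=Y+K_V-E. \]

By the second equation, the kernel of $\cO_V(E)\to\cO_Y(E)$ is isomorphic to
$\cO_V(K_V)$. Theorem \ref{classical}~(ii) therefore shows that the composition
\[ p_*\cO_V(E)=\cO_P\longrightarrow\cO_X\subseteq\rho_*\cO_Y\subseteq\rho_*\cO_Y(E) \]
is surjective. Thus both inclusions are equalities. Since $Y$ is smooth, the
equality $\cO_X=\rho_*\cO_Y$ implies that $X$ is normal.

By the first equation, the ideal sheaf of $X$ is isomorphic to $\cO_P(K_P)$. As
$d\geq2$, Theorem \ref{classical}~(iii) gives $H^0(Y,\cO_Y)=H^0(X,\cO_X)=\C$ and
$H^i(X,\cO_X)=0$ for $0<i<d-1$. In particular, $Y$ and $X$ are irreducible.

Finally, $\rho$ is an isomorphism over an open set $U\subseteq X$ whose
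complement has codimension at least $2$, and $\rho_*\cO_Y=\rho_*\cO_Y(E)$ forces
$E|_Y$ to be zero over $U$. By adjunction we may take $K_Y=E|_Y$. Then
$K_X=\rho_*K_Y=0$ and $K_Y=\rho^*K_X+E|_Y$. The singularities of $X$ are
canonical because $E|_Y$ is effective.
\end{proof}

Below, subvarieties are identified with their classes in rational cohomology.

\begin{prop}\label{chern}
One has
\[ \chi_{\rm str}(X)=\int_V\frac{Y}{1+Y}\prod_{\nu\in R}\Big(1+\frac{D_\nu}{a_\nu}\Big). \]
\end{prop}

\begin{proof}
The total Chern class of $V$ is $\prod_\nu(1+D_\nu)$, and $Y_S$ is the
transversal intersection of $Y$ and the $D_\nu$ with $\nu\in S$. By the
Gauss-Bonnet and adjunction formulas,
\[ \chi(Y_S)=\int_V\frac Y{1+Y}\prod_{\nu\in S}D_\nu\prod_{\nu\notin S}(1+D_\nu). \]
Insert this into Definition \ref{str}, which applies by Proposition \ref{cy},
and use $(1+D_\nu)+(1/a_\nu-1)D_\nu=1+D_\nu/a_\nu$.
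\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A toric covering of the projective space}

Let $e_0,\ldots,e_d$ be the images of the standard basis vectors under the
projection of $\R^{d+1}$ onto $M_\R$ along $(1,\ldots,1)$. Explicitly,
\begin{equation}\label{proj}
\sum_i u_ie_i=u-\Big(\sum_i q_iu_i\Big)(1,\ldots,1)\qquad\forall u\in\R^{d+1}.
\end{equation}
Up to scaling, the only linear relation between these vectors is
$\sum_ie_i=0$. So the cones
\[ C_J:=\sum_{j\in J}\R_{\geq0}e_j\qquad(J\subsetneq I) \]
form the fan of $\P^d$ with respect to the lattice $\Lambda:=\sum_i\Z e_i$. We
denote by $H_i\subset\P^d$ the coordinate hyperplane corresponding to $e_i$. Two
facts can be read off from \eqref{proj}:

\begin{itemize}
\item[(a)] $M\subseteq\Lambda$, and an integral combination $\sum_iu_ie_i$ lies
in $M$ if and only if $\sum_iq_iu_i\in\Z$. Since $\gcd(w_0,\ldots,w_d)=1$, the
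group $\Lambda/M$ is cyclic of order $w$, and its characters are
$e_i\mapsto\exp(2\pi\sqrt{-1}\,lq_i)$ for $0\leq l<w$.
\item[(b)] $C_{I\setminus\{i\}}$ is the set of points of $M_\R$ whose $i$-th
coordinate is minimal. Hence the cones $C_J$ form the normal fan of
$\Delta_{\w}^*$. The function $\varphi$ is linear on each of them, and
$\varphi(e_j)=q_j$.
\end{itemize}

Thus $\Sigma$ refines the fan of $\P^d$, and the inclusion $M\subseteq\Lambda$
induces a toric morphism $\pi:V\to\P^d$ of degree $w$. On $\T_{\w}$ it is
$x\mapsto(x_0:\ldots:x_d)$. By (b), the $\Q$-divisor $\sum_iq_iH_i$, whose class
is $h$, pulls back to $\sum_\nu\varphi(\nu)D_\nu=Y-\Div_V(f)$. Therefore
\begin{equation}\label{Yh}
Y=\pi^*h\in H^2(V,\Q).
\end{equation}

\begin{theo}\label{push}
In $H^*(\P^d,\Q)=\Q[h]/(h^{d+1})$ one has
\[ \pi_*\prod_{\nu\in R}\Big(1+\frac{D_\nu}{a_\nu}\Big)
=\frac1w\sum_{l,r=0}^{w-1}\,\prod_{i\in I(l,r)}\Big(1+\frac h{q_i}\Big). \]
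\end{theo}

\begin{proof}
The product on the left equals $\sum_{\tau\in\Sigma}D_\tau/a_\tau$, where
$D_\tau$ is the orbit closure corresponding to the cone $\tau$ and
$a_\tau:=\prod_{\nu\in R\cap\tau}a_\nu$. If $C_J$ is the smallest cone of the
fan of $\P^d$ containing $\tau$, then $\pi$ maps $D_\tau$ onto
$\bigcap_{j\in J}H_j$, so $\pi_*D_\tau=0$ unless $\dim\tau=|J|$. Hence only the
cones in the pairwise disjoint sets
\[ \Sigma_J:=\{\tau\in\Sigma\,\vert\,\tau\subseteq C_J,\ \dim\tau=|J|\}
\qquad(J\subsetneq I) \]
contribute. Fix $J$ and put
\[ \Lambda_J:=\sum_{j\in J}\Z e_j=\Lambda\cap{\rm span}(C_J),\qquad
n_J:=[\Lambda:M+\Lambda_J]. \]

Let $\tau\in\Sigma_J$. On the open orbit of $D_\tau$, the morphism $\pi$ is the
isogeny of tori given by the inclusion
$M/(M\cap\Lambda_J)\subseteq\Lambda/\Lambda_J$ of index $n_J$. So
$\pi_*D_\tau=n_Jh^{|J|}$. Moreover, the generators of $\tau$ form a basis of
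$M\cap\Lambda_J$, which has index $[M+\Lambda_J:M]=w/n_J$ in $\Lambda_J$. The
cones $\tau\in\Sigma_J$ subdivide $C_J$. Integrating with respect to the
Lebesgue measure for which $\Lambda_J$ has covolume $1$, we obtain from (b)
\[ \prod_{j\in J}\frac1{q_j}=\int_{C_J}\exp(-\varphi)
=\sum_{\tau\in\Sigma_J}\int_\tau\exp(-\varphi)
=\frac w{n_J}\sum_{\tau\in\Sigma_J}\frac1{a_\tau}. \]
Consequently,
\[ \pi_*\sum_{\tau\in\Sigma}\frac{D_\tau}{a_\tau}
=\frac1w\sum_{J\subsetneq I}n_J^2\prod_{j\in J}\frac h{q_j}. \]

Now $n_J$ is the number of characters of $\Lambda/M$ that are trivial on all
$e_j$ with $j\in J$. By (a), $n_J^2$ is thus the number of pairs $(l,r)$ with
$J\subseteq I(l,r)$. So the last expression is the expansion of the right side
of the claim, in which the term $J=I$ vanishes because $h^{d+1}=0$.
\end{proof}

\begin{ex}
Let $\w=(1,2,3,4,5)$ and $w=15$. The set $I(l,r)$ equals $I$ for one pair
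$(l,r)$, $\{2\}$ for $8$ pairs, $\{4\}$ for $24$ pairs, and is empty for the
remaining $192$ pairs. The class in Theorem \ref{push} is
\begin{align*}
&\frac1{15}\Big(\prod_{k=1}^5\Big(1+\frac{15h}k\Big)+8(1+5h)+24(1+3h)+192\Big)\\
&\qquad=15+\frac{39}4h+\frac{225}8h^2+\frac{1275}8h^3+\frac{3375}8h^4.
\end{align*}
Its product with $h/(1+h)$ has integral
$\frac{1275}8-\frac{225}8+\frac{39}4-15=126$, in agreement with Vafa's value
$\chi_{\rm orb}(X_{15})=-126$ \cite{Vaf89}.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The variety $X=X_{\w}^*$ is Calabi-Yau by Proposition \ref{cy}. Combining
Proposition \ref{chern}, Equation \eqref{Yh}, the projection formula, and
Theorem \ref{push}, we get
\[ \chi_{\rm str}(X)=\frac1w\sum_{l,r=0}^{w-1}\int_{\P^d}\frac h{1+h}F_{l,r}(h),
\qquad F_{l,r}(t):=\prod_{i\in I(l,r)}\Big(1+\frac t{q_i}\Big). \]
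Fix $(l,r)$ and write $F_{l,r}(t)=\sum_{k=0}^{d+1}b_kt^k$. Then
\[ \int_{\P^d}\frac h{1+h}F_{l,r}(h)=\sum_{k=0}^{d-1}(-1)^{d-1-k}b_k
=(-1)^{d-1}F_{l,r}(-1)+b_d-b_{d+1}. \]
If $I(l,r)=I$, then $b_d=b_{d+1}\sum_iq_i=b_{d+1}$. Otherwise $I(l,r)$ omits at
least two indices, because $\sum_ilq_i$ and $\sum_irq_i$ are integers, and so
$b_d=b_{d+1}=0$. In both cases the integral equals $(-1)^{d-1}F_{l,r}(-1)$.
Hence
\[ \chi_{\rm str}(X)=(-1)^{d-1}\frac1w\sum_{l,r=0}^{w-1}\,
\prod_{i\in I(l,r)}\Big(1-\frac1{q_i}\Big). \]
If $\w$ is transverse, then it has the IP-property \cite[Lemma 2]{Ska96}, and by
\eqref{vafa} the right side is $(-1)^{d-1}\chi_{\rm orb}(X_w)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
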